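\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\tL}{\mathsf t_L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Coalescence times of geodesics on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesics of last passage percolation on a cylinder form a random tree, which is a basic model of a genealogy in the KPZ universality class. Brunet, Derrida and Simon predicted from simulations that the statistics of such trees differ from those of the known solvable coalescents.
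We obtain exact formulas for exponential weights. We find the law of the first time at which two out of three geodesics meet, compute its mean for every size of the cylinder, and evaluate both in the relaxation time limit.
As a consequence we obtain infinitely many explicit linear relations between the mean coalescence times of $p$ geodesics, which confirm the prediction. The mean coalescence time of two geodesics is not determined by these relations.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A growth model in the KPZ universality class produces a tree as well as a height function. In last passage percolation the tree consists of the geodesics, and in an expanding population it is the genealogy of the individuals at the front. In a periodic domain of width $L$ all branches eventually merge, and the natural time scale is the relaxation time $L^{3/2}$. Let $T_p$ be the time one has to go back to find a common ancestor of $p$ randomly chosen individuals. Brunet, Derrida and Simon \cite{BDS} proposed to classify genealogies by the large $L$ limits of the ratios
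\begin{equation}\label{eq:ratios}
	R_p=\frac{\E T_p}{\E T_2}, \qquad p\ge 3 .
\end{equation}
These limits are known for Kingman's coalescent, for the Bolthausen--Sznitman coalescent, and for coalescing random walks on a ring. For directed polymers on a cylinder they were measured in \cite{BDS} by simulation, and the data indicated a separate universality class; see \cite{CKNB} for further simulations of KPZ genealogies. To our knowledge, neither a value of these limits nor a relation between them has been derived for any KPZ model.

Coalescence in the plane is better understood. Tail bounds were obtained in \cite{Pim,BSS,SeSh}, branch lengths were studied in \cite{GSS}, and the first coalescence among three geodesics was considered in \cite{KRS}. The results closest to ours are those of Zhang \cite{Zha} and of Gu, Quastel and Xian \cite{GQX}, who related the coalescence of two geodesics in the directed landscape to covariances of the height function. On the cylinder, the limiting height field and last passage times were constructed in \cite{BLL,ACS}, but we know of no exact formula for a coalescence time.

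In this paper we find such formulas for exponential weights. Fix $N,M\ge3$ and set $L=N+M$. Consider the stationary totally asymmetric simple exclusion process (TASEP) on the ring $\Z_L$ with $N$ particles and time parameter in $\R$. Particles are denoted by $1$, holes by $0$, and each particle jumps to the \emph{left} at rate one when the target site is empty.\footnote{With this choice the time-reversed process, which is the one we analyze, is the usual TASEP with jumps to the right.} A bond showing the pattern $01$ is a \emph{corner}. An \emph{individual} is a bond together with a maximal time interval during which it is a corner. An individual dies when the particle jumps across its bond. It was created by a jump across one of the two neighboring bonds, and the individual that died in that jump is its \emph{parent}.

Label each individual by its particle and its hole. The individuals then become the vertices of the cylinder $\Z^2/(N,-M)\Z$, the lifetimes are the exponential weights, and the times of death satisfy the last passage recursion. The parent is the predecessor with the larger passage time. Hence the ancestral lines are the semi-infinite geodesics of stationary periodic last passage percolation.

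We write $\eta(t)$ for the configuration at time $-t$. Given three individuals alive at time $0$, let $T$ be the smallest $t\ge0$ such that two of them have the same ancestor at time $-t$. We call $T$ the \emph{first coalescence time}.

\subsection{Law of the first coalescence time}

For a cyclic word $\xi$ in the letters $0$ and $1$, let $q_t(\xi)$ be the expected total number of jumps up to time $t$ of the usual TASEP, with moves $10\to01$, started from $\xi$. Set
\[
	(s_1,s_2,s_3)=(0,\;1,\;01).
\]

\begin{thm}[Arbitrary configuration]\label{thm:general}
Suppose that $\eta(0)=01\,u_1\,01\,u_2\,01\,u_3$, where $u_1,u_2,u_3$ are arbitrary words, possibly empty. The first coalescence time of the three displayed corners satisfies
\begin{equation}\label{eq:general}
	\P(T\le t\mid \eta(0))=\sum_{\sigma\in S_3}\sgn(\sigma)\,
	q_t\big(s_{\sigma(1)}\,u_1\,s_{\sigma(2)}\,u_2\,s_{\sigma(3)}\,u_3\big).
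\end{equation}
\end{thm}

The left-hand side concerns three geodesics in a common environment. The right-hand side involves only mean currents of a one-species TASEP on a ring that is shorter by two sites. The proof is an intertwining relation between two generators. One of the three substitutions, by $01$, is the identification of a second class particle with a competition interface due to Ferrari and Pimentel \cite{FP}. Intertwiners that change the length of the system also appear in the supersymmetry of the XXZ chain \cite{YF}.

We now average over the configuration. Let $\ba=(a_1,a_2,a_3)$ with $a_i\ge2$ and $a_1+a_2+a_3=L$. Fix three bonds with consecutive distances $a_1,a_2,a_3$. Let $\P_\ba$ be the stationary law conditioned on these bonds being corners at time $0$, and let $T$ refer to them. Throughout the paper
\[
	\ell=L-2,\qquad n=N-1,\qquad m=M-1,\qquad
	Z=\frac{(\ell-1)(\ell-2)(\ell-3)}{n(n-1)m(m-1)},
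\]
and $\xi(t)$ is the usual stationary TASEP on $\Z_\ell$ with $n$ particles. Define
\begin{equation}\label{eq:BCS}
	B(\xi)=\sum_{x\in\Z_\ell}\xi_x(1-\xi_{x+1}),\qquad
	C_r(\xi)=\sum_{x\in\Z_\ell}\xi_x\xi_{x+r},\qquad
	S_a=\sum_{r=1}^{a-1}C_r .
\end{equation}
The function $B$ is the total jump rate.

\begin{thm}[Stationary configuration]\label{thm:stationary}
For every $t\ge0$,
\begin{equation}\label{eq:stationary}
	\P_\ba(T>t)=-Z\sum_{i=1}^3\Cov\big(S_{a_i}(\xi(0)),\,B(\xi(t))\big).
\end{equation}
\end{thm}

Read from right to left, this identity gives information on the TASEP itself.

\begin{cor}[Current autocorrelation]\label{cor:current}
We have
\begin{equation}\label{eq:current}
	\Cov\big(B(\xi(0)),B(\xi(t))\big)=\frac1{Z(\ell-1)}\sum_{a=2}^{\ell-2}\P_{(2,a,\ell-a)}(T>t).
\end{equation}
In particular, this covariance is positive and non-increasing in $t$.
\end{cor}

\subsection{Mean of the first coalescence time}

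For $1\le r\le\ell-1$, let $\Delta_r$ be the difference of two independent copies of the hypergeometric variable $\xi_1(0)+\cdots+\xi_r(0)$. Set
\begin{equation}\label{eq:er}
	e_r=\frac{\E|\Delta_r|^3}{\E\Delta_r^2},\qquad W(a)=\sum_{r=1}^{a-1}e_r .
\end{equation}
We will see that $e_r$ is the mean distance, after $r$ steps, between the two boundary paths of a uniformly random parallelogram polyomino in an $n\times m$ box.

\begin{thm}[Exact mean]\label{thm:mean}
For all $N,M\ge3$ and all $\ba$,
\begin{equation}\label{eq:mean}
	\E_\ba T=\frac{(L-4)(L-5)}{2(N-2)(M-2)}\Big(W(L-2)-W(a_1)-W(a_2)-W(a_3)\Big).
\end{equation}
\end{thm}

For example, if $N=M=4$, then $(e_1,\dots,e_5)=(1,\frac75,\frac32,\frac75,1)$. The mean is $\frac35$ for $\ba=(2,2,4)$ and $\frac34$ for $\ba=(2,3,3)$. Both values can be confirmed by solving the four-state chain of Lemma~\ref{lem:marks} directly.

To state the limit, introduce the relaxation time
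\[
	\tL=\frac{L^{5/2}}{\sqrt{NM}},
\]
and for $\bx=(x_1,x_2,x_3)$ with $x_i\ge0$ and $x_1+x_2+x_3=1$ define
\begin{equation}\label{eq:theta}
	\theta(\bx)=\frac1{2\sqrt\pi}\left(\frac\pi2-\sum_{i=1}^3\Big(\arcsin\sqrt{x_i}-(1-2x_i)\sqrt{x_i(1-x_i)}\Big)\right).
\end{equation}

\begin{thm}[Limit of the mean]\label{thm:meanlimit}
As $\min(N,M)\to\infty$,
\[
	\max_\ba\left|\frac{\E_\ba T}{\tL}-\theta(\ba/L)\right|\to0 .
\]
\end{thm}

For three standard Brownian motions on a circle of unit length, the mean first meeting time is $x_1x_2x_3$. This is the continuous form of the three tower formula \cite{Eng}, and $\theta$ is its KPZ counterpart. Note that Theorem~\ref{thm:meanlimit} places no restriction on the density $N/L$.

\subsection{Statistics of the tree}

We return to the ratios \eqref{eq:ratios}. Choose $p$ individuals independently and uniformly among those alive at time $0$, and let $T_p$ be the smallest $t$ such that they all have the same ancestor at time $-t$.

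\begin{thm}[Relations between coalescence times]\label{thm:tree}
Let $c_2,\dots,c_k$ be real numbers such that the polynomial $f(r)=\sum_{p=2}^kc_p(r-r^p)$ satisfies $f(1-r)=-f(r)$. If $L\to\infty$ and $N/L\to\rho\in(0,1)$, then
\begin{equation}\label{eq:tree}
	\frac1{\tL}\sum_{p=2}^kc_p\,\E T_p\longrightarrow\frac1{2\sqrt\pi}\int_0^1\frac{(1-2r)f(r)}{\sqrt{r(1-r)}}\,dr .
\end{equation}
\end{thm}

Taking $f(r)=r(1-r)(1-2r)^{2j-1}$ expresses $\E T_{2j+1}$, to leading order, through $\E T_2,\dots,\E T_{2j}$. Thus all odd sample sizes are determined by the even ones. The cases $j=1,2$ read as follows.

\begin{cor}\label{cor:tree}
In the same limit,
\[
	\frac{3\E T_2-2\E T_3}{\tL}\to\frac{\sqrt\pi}{64},\qquad
	\frac{7\E T_2-18\E T_3+20\E T_4-8\E T_5}{\tL}\to\frac{\sqrt\pi}{128}.
\]
Consequently,
\begin{equation}\label{eq:Lambda}
	\Lambda:=\frac{7-18R_3+20R_4-8R_5}{3-2R_3}\longrightarrow\frac12 .
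\end{equation}
\end{cor}

The values for the three solvable classes are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|c}
 & R_3 & R_4 & R_5 & \Lambda\\ \hline
\text{coalescing random walks on a ring} & 7/5 & 8/5 & 12/7 & 3/7\\
\text{Kingman} & 4/3 & 3/2 & 8/5 & 3/5\\
\text{Bolthausen--Sznitman} & 5/4 & 25/18 & 427/288 & 5/6
\end{array}
\]
Hence \eqref{eq:Lambda} shows that the geodesic tree belongs to none of these classes, at any density. This proves the prediction of \cite{BDS} for exponential last passage percolation, and it gives an explicit number that identifies the new class.

Theorem~\ref{thm:tree} can also be stated in terms of the site frequency spectrum. Let $\nu(dr)$ be the expected total length, in units of $\tL$, of the branches that are ancestral to a fraction $r<1$ of the population. Then $\E T_p=\tL\int(r-r^p)\,\nu(dr)$. The theorem says that, when tested against polynomials vanishing at $0$ and $1$, the difference between $\nu$ and its reflection $r\mapsto1-r$ converges to the density $(1-2r)/\sqrt{\pi r(1-r)}$.

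Our method does not reach the part of $\nu$ that is even under this reflection. In particular, we do not compute $\E T_2$, and the individual limits of the ratios $R_p$ remain open.

\subsection{Relaxation time limit of the law}

Let $b$ be a standard Brownian bridge on $[0,1]$, extended periodically. Let $\mathfrak h(\alpha,\tau)$ be the periodic KPZ fixed point with initial condition $b$, in the normalization of \cite{BLL}, which is recalled in Section~\ref{sec:limit}. Given $b$, its finite-dimensional distributions are explicit contour integrals of Fredholm determinants. For $x\in[0,1]$ and $\tau>0$ set
\[
	\Psi_\tau(x)=\Cov\left(\int_0^1\big(b(\alpha+x)-b(\alpha)\big)^2d\alpha,\ \int_0^1\big(\mathfrak h(\alpha,\tau)-b(\alpha)\big)\,d\alpha\right).
\]

\begin{thm}[Limit law]\label{thm:limit}
The function $\Psi_\tau$ is continuously differentiable. If $L\to\infty$, $N/L\to\rho\in(0,1)$ and $\ba/L\to\bx$, then under $\P_\ba$ the variable $T/\tL$ converges in distribution to a variable $\mathcal T_\bx$. Its law does not depend on $\rho$ and is determined by
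\begin{equation}\label{eq:limit}
	\E\min(\mathcal T_\bx,\tau)=\frac12\sum_{i=1}^3\Psi_\tau'(x_i),\qquad\tau>0 .
\end{equation}
Moreover, $\E\mathcal T_\bx=\theta(\bx)$, and $\P(\mathcal T_\bx>\tau)\le Ce^{-c\tau}$ for some constants $C,c>0$.
\end{thm}

\subsection{Organization of the paper}

In Section~\ref{sec:marks} we describe the ancestral lines by a Markov chain on words, establish the intertwining relation, and prove Theorem~\ref{thm:general}. Section~\ref{sec:stationary} treats the stationary configuration. The mean is computed in Section~\ref{sec:mean}. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:tree}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.

\section{An intertwining relation}\label{sec:marks}

\subsection{Ancestral lines as marks}

Every configuration on a ring has as many bonds $10$ as bonds $01$. It follows that the uniform measure is stationary, and that the generators of the TASEP with right jumps and with left jumps are adjoint to each other. In particular, $\eta(t)$, $t\ge0$, is the usual TASEP with moves $10\to01$.

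Choose $k\ge2$ distinct individuals at time $0$. As long as their ancestors at time $-t$ are distinct, replace each of the corresponding $k$ corners of $\eta(t)$ by a single letter $\star$. This gives a cyclic word $\omega(t)$ in the letters $0,1,\star$.

\begin{lem}\label{lem:marks}
Given $\eta(0)$ and the chosen individuals, $\omega(t)$ is a Markov chain. Each of the moves
\begin{equation}\label{eq:moves}
	10\to01,\qquad 1\star\to\star1,\qquad \star0\to0\star
\end{equation}
occurs at rate one wherever it is possible. Each pair $\star\star$ of adjacent letters kills the chain at rate one, and the killing time is the first time at which two ancestors coincide. The killing time has finite mean.
\end{lem}

\begin{proof}
A move $10\to01$ of $\eta$ undoes a jump of the original process, and the corner that it creates is the individual that died in that jump. A marked corner, which we write as $[01]$, is destroyed exactly when a move occurs across one of the two neighboring bonds. The mark then passes to the newly created corner, since this is the parent. The possibilities are
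\[
	1[01]\to[01]1,\qquad [01]0\to0[01],\qquad [01][01]\to0[01]1 .
\]
The last one is a coalescence. All other moves leave the marks unchanged. This proves the description of the chain.

Consider two consecutive stars and the word between them. The first move in \eqref{eq:moves} sorts this word into $0\cdots01\cdots1$, and the other two moves then make the stars adjacent. Thus the chain can be killed from every state. Since the state space is finite, the killing time has finite mean.
\end{proof}

The proof also shows that distinct ancestral lines keep their cyclic order and that only neighboring lines merge. Hence, for each $t$, the individuals at time $0$ with a given ancestor at time $-t$ are consecutive on the ring.

From now on $k=3$. Let $\kappa(\omega)$ be the number of pairs $\star\star$ in $\omega$. The generator of the killed chain is
\[
	\cH F(\omega)=\sum_{\omega\to\omega'}\big(F(\omega')-F(\omega)\big)-\kappa(\omega)F(\omega),
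\]
where the sum is over the bonds of $\omega$ at which a move \eqref{eq:moves} is possible. Given $\omega(0)=\omega$, the density of $T$ at $t$ is $e^{t\cH}\kappa(\omega)$.

\subsection{The operator $\cD$}

Let $\Omega$ be the set of configurations of $n$ particles on $\Z_\ell$, and let $\cL$ be the generator of the usual TASEP on $\Omega$. For $\omega=\star u_1\star u_2\star u_3$ and $\sigma\in S_3$, put
\[
	\omega^\sigma=s_{\sigma(1)}u_1s_{\sigma(2)}u_2s_{\sigma(3)}u_3 .
\]
This word has length $\ell$ and contains $n$ particles. For a rotation invariant function $f$ on $\Omega$, define
\[
	\cD f(\omega)=\sum_{\sigma\in S_3}\sgn(\sigma)f(\omega^\sigma).
\]
Since cyclic permutations of three elements are even, $\cD f(\omega)$ does not depend on which star is taken to be the first. Note that $\cD$ annihilates constants.

\begin{prop}\label{prop:intertwining}
For every rotation invariant $f$ we have $\cD\cL f=\cH\cD f$. Moreover, $\cD B=\kappa$.
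\end{prop}

\begin{proof}
Each bond of $\omega$ corresponds to a bond of $\omega^\sigma$. The only other bond of $\omega^\sigma$ is the interior bond of the inserted word $01$, where no jump is possible. We compare the contributions of a given bond of $\omega$ to $\cD\cL f$ and to $\cH\cD f$.

If the bond joins two digits, the contributions are equal because the move commutes with the substitution. Bonds $0\star$ and $\star1$ contribute to neither side.

Consider a bond $1\star$, and let $s$ be the word substituted for the star. If $s=0$ or $s=01$, a jump is possible and it changes $1s$ into $s1$. If $s=1$, no jump is possible, but $1s=s1$. In all three cases the contribution to $\cL f(\omega^\sigma)$ is $f(\omega'^{\,\sigma})-f(\omega^\sigma)$, where $\omega'$ is the result of the move $1\star\to\star1$. Similarly, at a bond $\star0$ a jump changes $s0$ into $0s$ if $s=1$ or $s=01$, while $s0=0s$ if $s=0$. So the two sides agree at these bonds.

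Finally, consider a bond $\star\star$, and let $(s,s')$ be the words substituted for its stars. A jump across the bond is possible exactly when
\begin{equation}\label{eq:active}
	(s,s')\in\big\{(1,0),\ (1,01),\ (01,0)\big\}.
\end{equation}
The three jumps are $10\to01$, $101\to011$ and $010\to001$. Each of them changes $ss'$ into $s's$. Group the six permutations into pairs $\{\sigma,\sigma'\}$ that differ by the exchange of these two stars. By \eqref{eq:active}, exactly one member of each pair, say $\sigma$, allows the jump. The pair contributes
\[
	\sgn(\sigma)\big(f(\omega^{\sigma'})-f(\omega^\sigma)\big)=-\sgn(\sigma)f(\omega^\sigma)-\sgn(\sigma')f(\omega^{\sigma'}).
\]
The total contribution of the bond is therefore $-\cD f(\omega)$, which is its killing term in $\cH\cD f$. This proves the first identity.

The value $B(\omega^\sigma)$ is the number of bonds at which a jump is possible. For a bond with at most one star, the indicator of this event depends on at most one of the substituted words, so it cancels in the signed sum. For a bond $\star\star$, the three cases in \eqref{eq:active} are completed to the cyclic orders $(1,0,01)$, $(1,01,0)$ and $(01,0,1)$. Their signs are $-1$, $+1$ and $+1$. Hence each such bond contributes $1$ to $\cD B$.
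\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:general}}

By Proposition~\ref{prop:intertwining}, the density of $T$ is
\begin{equation}\label{eq:density}
	e^{t\cH}\kappa=e^{t\cH}\cD B=\cD e^{t\cL}B .
\end{equation}
Since $q_t=\int_0^te^{s\cL}B\,ds$, integrating \eqref{eq:density} gives \eqref{eq:general}. \qed

\section{Stationary configuration}\label{sec:stationary}

Expectations of functions on $\Omega$ are taken with respect to the uniform measure. The adjoint $\cL^*$ is the generator with moves $01\to10$. We use the identities
\begin{equation}\label{eq:Cidentities}
	C_r=C_{\ell-r},\qquad\sum_{r=1}^{\ell-1}C_r=n(n-1),\qquad B=n-C_1,\qquad J:=\E B=\frac{nm}{\ell-1}.
\end{equation}
We also write $S_\ba=S_{a_1}+S_{a_2}+S_{a_3}$.

\subsection{Proof of Theorem~\ref{thm:stationary}}

The point is that the average of $\cD f$ is an average of $\cL f$ against a quadratic function.

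\begin{lem}\label{lem:adjoint}
For every rotation invariant $f$,
\[
	\E_\ba\big[\cD f(\omega(0))\big]=Z\,\E\big[S_\ba\,\cL f\big].
\]
\end{lem}

\begin{proof}
Under $\P_\ba$, the triple $(u_1,u_2,u_3)$ is uniform among the $\binom{\ell-4}{n-2}$ triples with lengths $a_i-2$ and a total of $n-2$ particles. Consider the two permutations for which $01$ is inserted before $u_i$, and rotate $\omega^\sigma$ so that this block occupies the sites $0$ and $1$. The other two inserted digits then occupy the sites $a_i$ and $1-a_{i-1}$, with indices modulo $3$. The sign is positive when these digits are $0$ and $1$ in this order, and negative when they are $1$ and $0$. Hence
\[
	\sum_{u_1,u_2,u_3}\cD f(\omega)=\sum_{i=1}^3\sum_{\xi\in\Omega}f(\xi)\,\one_{\xi_0\xi_1=01}\,\big(\xi_{1-a_{i-1}}-\xi_{a_i}\big),
\]
where $\xi_0\xi_1$ denotes the two-letter word. Shifting the index in the first term and using rotation invariance, the right-hand side becomes
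\[
	\frac1\ell\sum_{i=1}^3\sum_{\xi\in\Omega}f(\xi)\psi_{a_i}(\xi),\qquad
	\psi_a(\xi):=\sum_{x\in\Z_\ell}\one_{\xi_x\xi_{x+1}=01}\,\big(\xi_{x+1-a}-\xi_{x+a}\big).
\]

Now $S_a$ counts the ordered pairs of particles in which the second lies between $1$ and $a-1$ sites to the right of the first. Let $2\le a\le\ell-2$, and move a particle from $x+1$ to an empty site $x$. It loses the partner at $x+a$ and gains the partner at $x+1-a$, whenever these sites are occupied. Therefore $\psi_a=\cL^*S_a$. The lemma follows, since $\binom\ell n\big/\big(\ell\binom{\ell-4}{n-2}\big)=Z$.
\end{proof}

By \eqref{eq:density} and Lemma~\ref{lem:adjoint}, the density of $T$ under $\P_\ba$ is
\[
	Z\,\E\big[S_\ba\,\cL e^{t\cL}B\big]=Z\frac d{dt}\Cov\big(S_\ba(\xi(0)),B(\xi(t))\big).
\]
The covariance tends to $0$ as $t\to\infty$ because the TASEP on $\Omega$ is irreducible. Since $T<\infty$ almost surely, integrating over $(t,\infty)$ gives \eqref{eq:stationary}. \qed

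\subsection{Proof of Corollary~\ref{cor:current}}

By \eqref{eq:Cidentities}, the sum $S_{a+1}+S_{\ell-a}$ is constant. Hence, for $\ba=(2,a,\ell-a)$, the function $S_\ba$ equals $C_1-C_a$ up to a constant. Moreover,
\[
	\sum_{a=2}^{\ell-2}(C_a-C_1)=n(n-1)-(\ell-1)C_1=(\ell-1)B+\text{constant}.
\]
Summing \eqref{eq:stationary} over $a$ gives \eqref{eq:current}. \qed

\section{Mean of the first coalescence time}\label{sec:mean}

Define
\[
	g=\int_0^\infty\big(e^{t\cL}B-J\big)\,dt .
\]
This is the unique function with mean zero that solves $\cL g=J-B$. Theorem~\ref{thm:stationary} gives
\begin{equation}\label{eq:meang}
	\E_\ba T=-Z\Cov(S_\ba,g).
\end{equation}
We first find $g$ and then compute its covariance with $C_r$.

\subsection{The Poisson equation}

The equation for $g$ was solved by a matrix product in \cite{DEM}, and its scaling limit was expressed through Brownian bridges in \cite{MP}. We need the following form of the solution, for which we give a direct proof.

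For $\xi,\zeta\in\Omega$, define $d:\Z_\ell\to\Z$, up to an additive constant, by $d(x)-d(x-1)=\zeta_x-\xi_x$. Set
\[
	A(\xi,\zeta)=\sum_{x\in\Z_\ell}\big(d(x)-\min d\big),
\]
and let $U_x$ be the event that $x$ is the only minimizer of $d$. On $U_x$, the sites $x,x+1$ show $10$ in $\xi$ and $01$ in $\zeta$. We take $\xi$ and $\zeta$ to be independent and uniform.

\begin{lem}\label{lem:poisson}
We have $g(\xi)=\E A-\E[A\mid\xi]$ and $\P(U_x)=J/\ell^2$.
\end{lem}

\begin{proof}
A move $10\to01$ of $\xi$ at the sites $x,x+1$ raises $d(x)$ by one and leaves the other values unchanged. The minimum of $d$ goes up by one on $U_x$ and is unchanged otherwise. Thus
\begin{equation}\label{eq:changeA}
	\text{the move changes $A$ by }1-\ell\,\one_{U_x}.
\end{equation}
A move $01\to10$ of $\zeta$ has the same effect. Indicating by a subscript the variable on which a generator acts, we get
\[
	\cL_\xi A=B(\xi)-\ell\sum_x\one_{U_x},\qquad\cL^*_\zeta A=B(\zeta)-\ell\sum_x\one_{U_x}.
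\]
The left-hand side of the second equation has mean zero in $\zeta$. Hence $\ell\sum_x\P(U_x\mid\xi)=J$ for every $\xi$, and by rotation invariance $\P(U_x)=J/\ell^2$. Averaging the first equation over $\zeta$ then gives $\cL\,\E[A\mid\xi]=B-J$.
\end{proof}

\subsection{Conditioning on a unique minimum}

Normalize $d(0)=0$. On $U_0$, the lattice paths encoded by $\xi$ and $\zeta$ meet only at their endpoints, so they bound a parallelogram polyomino. Such pairs of paths also describe the TASEP seen from a second class particle \cite{DJLS}.

\begin{lem}\label{lem:polyomino}
For $1\le r\le\ell-1$ we have $\E[d(r)\mid U_0]=e_r=e_{\ell-r}$. For $2\le j\le\ell-1$,
\begin{equation}\label{eq:profile}
	\P(\xi_j=1\mid U_0)=\frac{n-1}{\ell-2}-\frac{e_j-e_{j-1}}2 .
\end{equation}
\end{lem}

\begin{proof}
We use the ballot theorem \cite{Tak}: if $r$ exchangeable integer steps are at most $1$ and have sum $k>0$, then all partial sums are positive with probability $k/r$. Condition on the numbers of particles of $\xi$ and of $\zeta$ in $\{1,\dots,r\}$. The first $r$ steps of $d$ and the last $\ell-r$ steps are then independent, and each group is exchangeable. Apply the ballot theorem to the first group, and to the second group read backwards. Since $d(r)$ has the law of $\Delta_r$, we obtain
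\[
	\P\big(U_0,\ d(r)=k\big)=\frac{k^2}{r(\ell-r)}\,\P(\Delta_r=k),\qquad k\ge1 .
\]
The variable $\Delta_r$ is symmetric and has the same law as $\Delta_{\ell-r}$. This proves the first statement.

Let $2\le j\le\ell-1$. Deleting the site $j$ is a bijection from the pairs in $U_0$ with $\xi_j=\zeta_j=1$ to the pairs on $\Z_{\ell-1}$, with $n-1$ particles each, whose difference path has its only minimum at $0$. Hence $\P(\xi_j=\zeta_j=1\mid U_0)$ does not depend on $j$. The same argument applies to $\xi_j=\zeta_j=0$. It follows that $\E[\xi_j+\zeta_j\mid U_0]$ does not depend on $j$. On $U_0$ we have $\xi_j+\zeta_j=1$ for $j=1$ and $j=\ell$, so the common value is $2(n-1)/(\ell-2)$. On the other hand, $\E[\zeta_j-\xi_j\mid U_0]=e_j-e_{j-1}$. Subtracting gives \eqref{eq:profile}.
\end{proof}

Let $\bar e=W(\ell)/(\ell-1)$ be the average of $e_1,\dots,e_{\ell-1}$.

\begin{prop}\label{prop:covariance}
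For $1\le r\le\ell-1$,
\[
	\Cov(C_r,g)=\frac J2\,(e_r-\bar e).
\]
\end{prop}

\begin{proof}
Set $c_r=\E[\xi_0\xi_rA]$. Let $1\le r\le\ell-2$, and let $G_r$ be the event that $\xi_r=1$ and $\xi_{r+1}=0$. Exchanging the sites $r$ and $r+1$ of $\xi$ and using \eqref{eq:changeA}, we find
\[
	c_r-c_{r+1}=\E\big[\xi_0\,\one_{G_r}\,(\ell\,\one_{U_r}-1)\big].
\]
We have $U_r\subset G_r$ and $\ell\,\P(U_r)=\P(G_r)=J/\ell$. By rotation invariance and Lemma~\ref{lem:polyomino},
\[
	c_r-c_{r+1}=\frac J\ell\left(\P(\xi_{\ell-r}=1\mid U_0)-\frac{n-1}{\ell-2}\right)=-\frac J{2\ell}\,(e_r-e_{r+1}).
\]
Now $\E[C_rA]=\ell c_r$, and $\E C_r$ does not depend on $r$. By Lemma~\ref{lem:poisson}, $\Cov(C_r,g)=-\Cov(C_r,A)$. Hence $\Cov(C_r,g)-Je_r/2$ does not depend on $r$. Its value is fixed by $\sum_r\Cov(C_r,g)=0$, which follows from \eqref{eq:Cidentities}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:mean}}

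The function $S_\ba$ is a sum of $\sum_i(a_i-1)=\ell-1$ functions $C_r$. Thus \eqref{eq:meang} and Proposition~\ref{prop:covariance} give
\[
	\E_\ba T=\frac{ZJ}2\Big(W(\ell)-\sum_{i=1}^3W(a_i)\Big),\qquad\frac{ZJ}2=\frac{(\ell-2)(\ell-3)}{2(n-1)(m-1)} .
\]
This is \eqref{eq:mean}. \qed

\subsection{Proof of Theorem~\ref{thm:meanlimit}}

A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM}. Hence $\Delta_r$ is a sum of independent symmetric variables with values in $\{-1,0,1\}$. Its variance is
\[
	\sigma_r^2=\frac{2nm}{\ell-1}\,y(1-y),\qquad y=\frac r\ell,
\]
and $\E\Delta_r^4\le3\sigma_r^4+\sigma_r^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ebound}
	e_r\le(1+3\sigma_r^2)^{1/2}.
\end{equation}
If $\sigma_r\to\infty$, the central limit theorem and the fourth moment bound show that $e_r/\sigma_r\to2\sqrt{2/\pi}$, the third absolute moment of a standard Gaussian.

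Let $v=\sqrt{NM/L}$, which tends to infinity with $\min(N,M)$. The last two facts imply that, uniformly in $r$,
\[
	\frac{e_r}v=\frac4{\sqrt\pi}\sqrt{y(1-y)}+o(1).
\]
Therefore $W(a)=Lv\big(\frac4{\sqrt\pi}F(a/L)+o(1)\big)$ uniformly in $a$, where
\[
	F(x)=\int_0^x\sqrt{y(1-y)}\,dy=\frac14\Big(\arcsin\sqrt x-(1-2x)\sqrt{x(1-x)}\Big).
\]
The prefactor in \eqref{eq:mean} is asymptotic to $L/(2v^2)$, and $L^2/v=\tL$. Since $F(1)=\pi/8$, the limit of $\E_\ba T/\tL$ is $\frac2{\sqrt\pi}\big(\frac\pi8-\sum_iF(x_i)\big)$, which equals \eqref{eq:theta}. \qed

\medskip

For later use, we note that
\begin{equation}\label{eq:vartheta}
	\theta(\bx)=\sum_{i=1}^3\vartheta(x_i),\qquad\vartheta(x):=\frac2{\sqrt\pi}\Big(\frac{\pi x}8-F(x)\Big).
\end{equation}
The function $\vartheta$ vanishes at $0$ and $1$, and $\vartheta(1-x)=-\vartheta(x)$.

\section{Statistics of the tree}\label{sec:tree}

In this section we prove Theorem~\ref{thm:tree}. We first show that the left-hand side of \eqref{eq:tree} is a weighted average of first coalescence times. We then compare the uniform choice of three individuals with the measures $\P_\ba$.

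\subsection{Reduction to three individuals}

Drop three independent uniform points on a circle of unit length. Let $I_1,I_2,I_3$ be the arcs between them, in cyclic order starting from the first point, and let $X=(X_1,X_2,X_3)$ be their lengths. The vector $X$ is uniform on the simplex. We call a function $h$ on $[0,1]$ \emph{odd} if $h(1-x)=-h(x)$.

\begin{lem}\label{lem:weight}
Let $f$ be an odd polynomial with $f(0)=0$. There is a symmetric polynomial $w$ in three variables with the following properties.
\begin{enumerate}
\item[(a)] For every partition of the circle into $K\ge1$ arcs with lengths $r_1,\dots,r_K$,
\[
	\sum_{j=1}^Kf(r_j)=\E\big[w(X)\,\one_{\{\text{the three points lie in distinct arcs of the partition}\}}\big].
\]
\item[(b)] $\E[w(X)\theta(X)]$ is equal to the right-hand side of \eqref{eq:tree}.
\end{enumerate}
\end{lem}

\begin{proof}
We take $w(\bx)=u(x_1)+u(x_2)+u(x_3)$ for a polynomial $u$. Then $\E[w(X)h(X_1)]=\int_0^1h(x)\mu(x)\,dx$ for every bounded $h$, where
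\[
	\mu(x)=2(1-x)u(x)+4\int_0^{1-x}u(y)\,dy .
\]
If $u(x)=x^k$ with $k$ even, then $\mu$ has degree $k+1$ and leading coefficient $-2-\frac4{k+1}$. Thus $\mu(x)-\mu(1-x)$ is an odd polynomial of degree exactly $k+1$. These polynomials span all odd polynomials, and $f''$ is odd. So we can choose $u$ such that $3(\mu(x)-\mu(1-x))=-f''(x)$. For this choice,
\begin{equation}\label{eq:oddtest}
	\E\Big[w(X)\sum_{i=1}^3h(X_i)\Big]=-\frac12\int_0^1f''(x)h(x)\,dx\qquad\text{for every bounded odd $h$.}
\end{equation}

(a) The partition is given by $K\ge1$ cut points. For an arc $I$, set
\[
	\varepsilon(I)=\one_{\{I^c\text{ contains no cut point}\}}-\one_{\{I\text{ contains no cut point}\}} .
\]
The three points lie in distinct arcs of the partition if and only if each $I_i$ contains a cut point. The indicator of this event is $1+\sum_i\varepsilon(I_i)$, as one checks in the three cases where zero, one or two of the $I_i$ contain no cut point. Given $X$, the starting point of each $I_i$ is uniform. Hence $\E[\varepsilon(I_i)\mid X]=h(X_i)$ for the odd function
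\[
	h(x)=\sum_{j=1}^K\big((r_j-1+x)_+-(r_j-x)_+\big).
\]
By \eqref{eq:oddtest}, the oddness of $f''$, and Taylor's formula, the expectation in (a) equals
\[
	\E w(X)+\sum_{j=1}^K\int_0^1f''(x)(r_j-x)_+\,dx=\E w(X)-f'(0)+\sum_{j=1}^Kf(r_j).
\]
When $K=1$, both the expectation and $f(r_1)=f(1)$ vanish. Hence $\E w(X)=f'(0)$, and (a) follows.

(b) Apply \eqref{eq:oddtest} with $h=\vartheta$ from \eqref{eq:vartheta}, and integrate by parts twice. The boundary terms vanish because $f$ and $\vartheta$ vanish at $0$ and $1$. We obtain
\[
	\E[w(X)\theta(X)]=-\frac12\int_0^1f\vartheta''\,dx=\frac1{\sqrt\pi}\int_0^1f(x)\frac{1-2x}{2\sqrt{x(1-x)}}\,dx. \qedhere
\]
\end{proof}

\subsection{A uniform bound}

To discard atypical configurations we need a crude estimate that holds for every starting word.

\begin{lem}\label{lem:crude}
There is a constant $C$ such that $\E[T\mid\omega(0)=\omega]\le CL^3$ for all $N,M\ge3$ and all $\omega$.
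\end{lem}

\begin{proof}
Integrating \eqref{eq:density} over $(t,\infty)$ gives $\P(T>t\mid\omega(0)=\omega)=\cD e^{t\cL}g(\omega)$. By Lemma~\ref{lem:poisson}, $|g|\le\ell^2$. The Dirichlet form of $\cL$ is that of the symmetric exclusion process with exchange rate $1/2$, whose spectral gap is $1-\cos(2\pi/\ell)\ge c\ell^{-2}$ for every number of particles \cite{CLR}. Hence $\|e^{t\cL}g\|_2\le\ell^2e^{-ct/\ell^2}$. Since $|\Omega|\le2^\ell$,
\[
	\P(T>t\mid\omega(0)=\omega)\le\min\big(1,\ 6\cdot2^{\ell/2}\ell^2e^{-ct/\ell^2}\big).
\]
Integration in $t$ gives the result.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:tree}}

Let $B_0$ be the number of individuals alive at time $0$. Assign to them, in their cyclic order, consecutive arcs of length $1/B_0$ on the unit circle. By the remark after Lemma~\ref{lem:marks}, grouping them by their ancestor at time $-t$ gives a partition of the circle into arcs. Let $r_j(t)$ be the lengths of these arcs. Then
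\[
	\P(T_p>t)=\E\sum_j\big(r_j(t)-r_j(t)^p\big).
\]
Three uniform points on the circle select three individuals. Let $T$ be their first coalescence time, which is $0$ if they are not distinct. The points lie in distinct arcs at time $-t$ exactly when $T>t$. All the means involved are finite by Lemma~\ref{lem:marks}, so Lemma~\ref{lem:weight}(a) gives the exact identity
\begin{equation}\label{eq:exactweight}
	\sum_pc_p\,\E T_p=\int_0^\infty\E\sum_jf(r_j(t))\,dt=\E[w(X)\,T].
\end{equation}

Put $\chi_L=NM/L^2$. Let $G$ be the event that, for every arc $I$ of bonds of $\Z_L$, the number of corners of $\eta(0)$ in $I$ differs from $\chi_L|I|$ by at most $L^{3/4}$. Under the product measure with density $N/L$, the corner indicators have mean $\chi_L$, and they split into three families of independent variables. Under the same measure, the event of having exactly $N$ particles has probability at least $1/(L+1)$. Hoeffding's inequality therefore gives $\P(G^c)\le CL^3e^{-c\sqrt L}$. By Lemma~\ref{lem:crude}, the event $G^c$ contributes $o(1)$ to \eqref{eq:exactweight}, and it can be removed or restored at the same cost in the sums below.

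On $G$ we have $B_0=\chi_LL(1+o(1))$. If the selected individuals are distinct and have consecutive distances $\ba$, then $w(X)=w(\ba/L)+o(1)$, uniformly on $G$. A given set of three corners is selected with probability $6/B_0^3$. Three given disjoint bonds are all corners with probability $\binom{L-6}{N-3}/\binom LN=\chi_L^3(1+o(1))$. Summing over the sets of three disjoint bonds, we obtain
\[
	\E[w(X)\,T]=\frac6{L^3}\sum\big(w(\ba/L)+o(1)\big)\,\E_\ba T+o(1).
\]
By Theorem~\ref{thm:meanlimit}, the right-hand side divided by $\tL$ is, up to $o(1)$, a Riemann sum for $\E[w(X)\theta(X)]$. Lemma~\ref{lem:weight}(b) completes the proof. \qed

\medskip

Corollary~\ref{cor:tree} follows from the identities
\begin{align*}
	r(1-r)(1-2r)&=3(r-r^2)-2(r-r^3),\\
	r(1-r)(1-2r)^3&=7(r-r^2)-18(r-r^3)+20(r-r^4)-8(r-r^5),
\end{align*}
and the fact that $\int_0^1(1-2r)^{2j}\sqrt{r(1-r)}\,dr$ equals $\pi/32$ for $j=1$ and $\pi/64$ for $j=2$.

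\section{Relaxation time limit of the law}\label{sec:limit}

We prove Theorem~\ref{thm:limit}. In this section $\rho_\ell=n/\ell$ stays in a compact subset of $(0,1)$, and constants may depend on this subset. We put $\chi=\rho_\ell(1-\rho_\ell)$. Note that $Z\sim\chi^{-2}\ell^{-1}$ and $\tL\sim\ell^{3/2}\chi^{-1/2}$.

\subsection{Variance estimates}

Let $Q_t$ be the total number of jumps of $\xi$ up to time $t$.

\begin{lem}\label{lem:variance}
For $1\le a\le a'\le\ell$ and $t\ge0$,
\[
	\Var(S_{a'}-S_a)\le\frac{2(a'-a)}Z,\qquad\Var Q_t\le J\bar e\,t\le C\ell^{3/2}t,\qquad\|g\|_2\le C\ell^{3/2}.
\]
\end{lem}

\begin{proof}
Let $p_k$ be the probability that $k$ given sites are occupied. For $1\le r,s\le\ell-1$, put $\delta=\one_{r=s}+\one_{r+s=\ell}$. Among the $\ell^2$ choices of $x$ and $y$, the sets $\{x,x+r\}$ and $\{y,y+s\}$ coincide in $\delta\ell$ cases and share exactly one site in $(4-2\delta)\ell$ cases. Hence $\E[C_rC_s]$ is a constant plus $\delta\ell(p_2-2p_3+p_4)=\delta/Z$. Using \eqref{eq:Cidentities} to find the constant, we get
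\[
	\Cov(C_r,C_s)=\frac1Z\Big(\delta-\frac2{\ell-1}\Big).
\]
The first bound follows by summation.

The rate of jumps into a configuration $\xi$ is $B(\xi)/|\Omega|$. Therefore
\[
	\Var Q_t=Jt+2\int_0^t(t-s)\Cov\big(B(\xi(0)),B(\xi(s))\big)\,ds .
\]
The covariance is positive by Corollary~\ref{cor:current}. By Proposition~\ref{prop:covariance} and $e_1=1$, its integral over $(0,\infty)$ is $\Cov(B,g)=J(\bar e-1)/2$. Hence $\Var Q_t\le J\bar e\,t$, and $\bar e\le C\ell^{1/2}$ by \eqref{eq:ebound}.\footnote{The limit $J\bar e$ of $t^{-1}\Var Q_t$ is the diffusion constant computed in \cite{DEM}.}

Finally, $\|g\|_2\le\|A\|_2\le2\ell\,\|\max|d|\,\|_2$, where $d(0)=0$. The process $d(x)/(\ell-x)$ is a martingale. Doob's inequality on the first half of the ring, and symmetry on the second half, give $\|\max|d|\,\|_2\le C\ell^{1/2}$.
\end{proof}

\subsection{Convergence of the covariance}

Let $H(x,t)$ be the height function of $\xi$. It has $H(0,0)=0$ and increments $H(x,t)-H(x-1,t)=1-2\xi_x(t)$, it increases by $2$ at $x$ with each jump across the bond $(x,x+1)$, and it is interpolated linearly in $x$. Define
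\[
	\mathfrak h_\ell(\alpha,\tau)=\frac{H(x,t)-(1-2\rho_\ell)x-2\chi t}{-2\sqrt{\chi\ell}},\qquad t=\frac{\tau\ell^{3/2}}{\sqrt\chi},\quad x=\alpha\ell+(1-2\rho_\ell)t .
\]
We use \cite[Theorem~1.4]{BLL} in the following form. If deterministic initial profiles $\mathfrak h_\ell(\cdot,0)$ converge uniformly to a continuous periodic function, then $\mathfrak h_\ell$ converges in finite-dimensional distributions to the periodic KPZ fixed point with this initial condition.

In our case $b_\ell=\mathfrak h_\ell(\cdot,0)$ converges in law to the Brownian bridge $b$. Fix $\tau>0$. By the Skorokhod representation and the theorem just quoted, the finite-dimensional distributions of $\mathfrak h_\ell(\cdot,\tau)$ converge jointly with $b_\ell$. Since $\xi(t)$ is uniform, the increments of $\mathfrak h_\ell(\cdot,\tau)$ form a tight sequence in $C[0,1]$. Hence $(b_\ell,\mathfrak h_\ell(\cdot,\tau))$ converges to $(b,\mathfrak h(\cdot,\tau))$ in $C[0,1]^2$. Each jump raises the spatial average of $H$ by $2/\ell$, and so
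\[
	Y_\ell:=\int_0^1\big(\mathfrak h_\ell(\alpha,\tau)-b_\ell(\alpha)\big)\,d\alpha=-\frac{Q_t-\chi\ell t}{\sqrt\chi\,\ell^{3/2}} .
\]
The mean of $Y_\ell$ tends to $-\tau$, and its variance is bounded by Lemma~\ref{lem:variance}.

Define $\varphi_\ell$ on $[0,1]$ by $\varphi_\ell(0)=0$,
\[
	\varphi_\ell(a/\ell)=\frac{\Cov\big(S_a(\xi(0)),Y_\ell\big)}{\chi\ell},\qquad1\le a\le\ell,
\]
and linear interpolation.

\begin{lem}\label{lem:phi}
The function $\Psi_\tau$ is continuously differentiable, and $\varphi_\ell\to\frac12\Psi_\tau'$ uniformly on $[0,1]$.
\end{lem}

\begin{proof}
Expanding the square gives
\[
	\sum_{x\in\Z_\ell}(\xi_{x+1}+\cdots+\xi_{x+a})^2=an+2\sum_{k=1}^aS_k(\xi).
\]
For $\xi=\xi(0)$, the left-hand side is a constant plus $\chi\ell^2V_\ell(a)$, where
\[
	V_\ell(a)=\frac1\ell\sum_{x=1}^{\ell}\Big(b_\ell\Big(\frac{x+a}\ell\Big)-b_\ell\Big(\frac x\ell\Big)\Big)^2 .
\]
Hence $\ell^{-1}\sum_{k\le a}\varphi_\ell(k/\ell)=\frac12\Cov(V_\ell(a),Y_\ell)$. The increments of $b_\ell$ are normalized sums of independent Bernoulli variables, so $V_\ell(a)$ is bounded in $L^4$. Since $Y_\ell$ is bounded in $L^2$, their product is uniformly integrable. Thus $\Cov(V_\ell(a),Y_\ell)\to\Psi_\tau(x)$ when $a/\ell\to x$.

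By Lemma~\ref{lem:variance} and the Cauchy--Schwarz inequality, $|\varphi_\ell(x)-\varphi_\ell(x')|\le C|x-x'|^{1/2}$. So the sequence $\varphi_\ell$ is relatively compact in $C[0,1]$. Every limit point $\varphi$ satisfies $\int_0^x\varphi=\frac12\Psi_\tau(x)$, which proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:limit}}

Integrating \eqref{eq:stationary} over $(0,t)$, we find
\[
	\E_\ba\min(T,t)=-Z\Cov\big(S_\ba(\xi(0)),Q_t\big)=Z\chi^{3/2}\ell^{5/2}\sum_{i=1}^3\varphi_\ell(a_i/\ell).
\]
We have $Z\chi^{3/2}\ell^{5/2}\sim\tL$ and $t\sim\tau\tL$. By Lemma~\ref{lem:phi}, $\E_\ba\min(T/\tL,\tau)$ converges to the right-hand side of \eqref{eq:limit} for every $\tau>0$. The variables $T/\tL$ are tight by Theorem~\ref{thm:meanlimit}, and the function $\tau\mapsto\E\min(\mathcal T,\tau)$ determines the law of a nonnegative variable $\mathcal T$. This proves the convergence and \eqref{eq:limit}.

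It remains to control the tail. Let $\epsilon(t)$ be the largest total variation distance between the law of the TASEP on $\Omega$ at time $t$ and the uniform measure, over all initial configurations. Schmid and Sly \cite{ScSl} proved that the mixing time is at most $C\ell^2\min(n,m)^{-1/2}$. By submultiplicativity, $\epsilon(t)\le Ce^{-ct/\tL}$. Let $\Pi$ be the projection onto constants. The operator $e^{t\cL}-\Pi$ has norm at most $2\epsilon(t)$ on $L^\infty$ and at most $2$ on $L^1$, and hence at most $2\epsilon(t)^{1/2}$ on $L^2$. Integrating \eqref{eq:stationary} over $(t,\infty)$ and using Lemma~\ref{lem:variance}, we obtain
\[
	\E_\ba(T-t)_+=-Z\Cov\big(S_\ba,e^{t\cL}g\big)\le2Z\,\epsilon(t)^{1/2}\,(\Var S_\ba)^{1/2}\,\|g\|_2\le C\,\tL\,e^{-ct/\tL}.
\]
This estimate passes to the limit and gives the exponential tail of $\mathcal T_\bx$. It also shows that $T/\tL$ is uniformly integrable, so $\E\mathcal T_\bx=\theta(\bx)$ by Theorem~\ref{thm:meanlimit}. \qed

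\begin{thebibliography}{99}

\bibitem{ACS} A.~Aggarwal, I.~Corwin and D.~Schmid. Periodic directed landscape. arXiv:2607.18104, 2026.

\bibitem{BLL} J.~Baik, Y.~Liao and Z.~Liu. Periodic KPZ fixed point with general initial conditions. arXiv:2603.01964, 2026.

\bibitem{BSS} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60, 2019.

\bibitem{BDS} \'E.~Brunet, B.~Derrida and D.~Simon. Universal tree structures in directed polymers and models of evolving populations. \emph{Phys. Rev. E} 78:061102, 2008.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23, 2010.

\bibitem{CKNB} S.~Chu, M.~Kardar, D.~R.~Nelson and D.~A.~Beller. Evolution in range expansions with competition at rough boundaries. arXiv:1812.09279, 2018.

\bibitem{DEM} B.~Derrida, M.~R.~Evans and D.~Mukamel. Exact diffusion constant for one-dimensional asymmetric exclusion models. \emph{J. Phys. A} 26, 1993.

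\bibitem{DJLS} B.~Derrida, S.~A.~Janowsky, J.~L.~Lebowitz and E.~R.~Speer. Exact solution of the totally asymmetric simple exclusion process: shock profiles. \emph{J. Stat. Phys.} 73, 1993.

\bibitem{Eng} A.~Engel. The computer solves the three tower problem. \emph{Amer. Math. Monthly} 100, 1993.

\bibitem{FP} P.~A.~Ferrari and L.~P.~R.~Pimentel. Competition interfaces and second class particles. \emph{Ann. Probab.} 33, 2005.

\bibitem{GSS} S.~Ganguly, J.~Schweinsberg and Y.~Shuai. Branch lengths for geodesics in the directed landscape and mutation patterns in growing spatially structured populations. arXiv:2506.01787, 2025.

\bibitem{GQX} Y.~Gu, J.~Quastel and T.~Xian. Height function covariance and point-to-line coalescence in the directed landscape. arXiv:2611.33444, 2026.

\bibitem{KRS} A.~Krishnan, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. First pair coalescence among three geodesics. arXiv:2610.27433, 2026.

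\bibitem{MP} K.~Mallick and S.~Prolhac. Brownian bridges for late time asymptotics of KPZ fluctuations in finite volume. \emph{J. Stat. Phys.} 173, 2018.

\bibitem{Pim} L.~P.~R.~Pimentel. Duality between coalescence times and exit points in last-passage percolation models. \emph{Ann. Probab.} 44, 2016.

\bibitem{ScSl} D.~Schmid and A.~Sly. Mixing times for the TASEP on the circle. arXiv:2203.11896, 2022.

\bibitem{SeSh} T.~Sepp\"al\"ainen and X.~Shen. Coalescence estimates for the corner growth model with exponential weights. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Tak} L.~Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.

\bibitem{VM} V.~A.~Vatutin and V.~G.~Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27, 1982.

\bibitem{YF} X.~Yang and P.~Fendley. Non-local spacetime supersymmetry on the lattice. \emph{J. Phys. A} 37, 2004.

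\bibitem{Zha} R.~Zhang. Coalescence and the two-point covariance in the directed landscape. arXiv:2611.30085, 2026.

\end{thebibliography}

\end{document}
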